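\documentclass[12pt]{article}
\usepackage{amsmath,amssymb}

\newcommand{\Pb}{{\sf P}}
\newcommand{\Ex}{{\sf E}}
\newcommand{\aut}{\mathrm{aut}}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\newtheorem{corol}{Corollary}

\begin{document}

\begin{center}
{\LARGE On quantifier alternation and the convergence law for sparse random graphs\\}
\end{center}
\begin{center}
Claude\\
Autonomous unpublished manuscript
\end{center}

\section{Introduction}
\label{intro}

Limit laws for first order properties of random graphs go back to \cite{GKLT,Fagin}; the books \cite{JLR,Strange} give an account of the subject. The {\it binomial random graph} $G(n,p)$ has the vertex set $V_n=\{1,\ldots,n\}$, and each pair of vertices is an edge with probability $p$, independently of the other pairs. First order sentences about graphs use the adjacency and equality relations. We take $p=n^{-\alpha}$ and write $\Pb_n(\varphi)$ for the probability that $G(n,n^{-\alpha})$ satisfies a sentence $\varphi$. An event holds {\it a.a.s.} if its probability tends to $1$. The {\it convergence law} holds for a class of sentences if $\Pb_n(\varphi)$ has a limit for every $\varphi$ in the class.

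In 1988, Shelah and Spencer \cite{SS} proved that, for irrational $\alpha$, the limit always exists and equals $0$ or $1$. Lynch \cite{Lynch} proved convergence for $\alpha\geq1$. For rational $\alpha\in(0,1)$ the convergence law fails (see \cite{SS,LS,Strange}), and no algorithm separates the sentences that are a.a.s. true from those that are a.a.s. false \cite{Dolan}.

Much of the later work asks how simple a sentence with irregular behavior can be. Bounded quantifier depth is considered in \cite{Zconv,Zinf,YZ}, a bounded number of variables in \cite{RZ}, and existential sentences in \cite{PZ}. Another classical measure is the {\it number of alternations}. To compute it, move all negations to the atoms and take the largest number of changes between $\exists$ and $\forall$ along a chain of nested quantifiers. As usual, $\exists^*$ and $\forall^*$ in a prefix stand for blocks of arbitrary length. A sentence with at most one alternation is equivalent to a Boolean combination of sentences with the prefix $\exists^*\forall^*$.

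The {\it spectrum} of $\varphi$ is the set of $\alpha$ for which $\Pb_n(\varphi)$ tends neither to $0$ nor to $1$. Matushkin and Zhukovskii \cite{MZ} proved that the least number of alternations in a sentence with an infinite spectrum is $3$. To our knowledge, the corresponding numbers for non-convergence and for undecidability have not been determined for any $\alpha$. We prove that both equal $2$ for every rational $\alpha\in(0,1)$.

Several ideas in the proofs come from earlier work. Closures, and the encoding of finite structures by extensions with a constant expected number of copies, are due to Shelah and Spencer \cite{SS}. The function $\delta$ below is the predimension used in \cite{BS}. The classical non-convergent sentences refer to a {\it largest} encoded structure, which costs additional alternations. We bound the size of the structure from below instead, by saying that no vertex has a certain relation to all of it. Conditions of this kind are used in \cite{Sinf,Zinf} to obtain infinite spectra. In our version the relation is the absence of an extension, so the condition has the prefix $\forall\exists^*$.

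The results are stated in Section~\ref{new} and proved in Section~\ref{proofs}. Section~\ref{ext} contains the facts about extensions that the proofs require.

\section{New results}
\label{new}

From now on, $\alpha=a/b\in(0,1)$ is a fixed fraction in lowest terms.

\begin{theorem}
If a sentence $\varphi$ has at most one alternation, then $\lim_{n\to\infty}\Pb_n(\varphi)$ exists. There is an algorithm that, given $\varphi$ and a rational $\varepsilon>0$, computes this limit with an error of at most $\varepsilon$.
\label{conv}
\end{theorem}

In particular, the convergence law holds for the prefix $\forall^*\exists^*$. One more quantifier in front of this prefix destroys it.

\begin{theorem}
There is a sentence $\varphi$ with the prefix $\exists\forall^*\exists^*$ such that
$$
 \liminf_{n\to\infty}\Pb_n(\varphi)=0,\qquad\limsup_{n\to\infty}\Pb_n(\varphi)=1.
$$
\label{nonconv}
\end{theorem}

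The algorithm of Theorem~\ref{conv} is lost at the same point.

\begin{theorem}
No algorithm separates the sentences with the prefix $\exists\forall^*\exists^*$ that hold a.a.s. in $G(n,n^{-\alpha})$ from those that are false in every finite graph.
\label{undec}
\end{theorem}

\begin{corol}
For every rational $\alpha\in(0,1)$, the least $k$ such that the convergence law fails for sentences with $k$ alternations equals $2$. This is also the least $k$ for which the a.a.s. true and the a.a.s. false sentences with $k$ alternations cannot be separated by an algorithm.
\end{corol}

So non-convergence needs fewer alternations than an infinite spectrum. By \cite{MZ}, the sentence of Theorem~\ref{nonconv} has a finite spectrum.

\section{Extensions in the random graph}
\label{ext}

In this section we allow any $p=(1+o(1))n^{-\alpha}$. Implicit constants depend only on $\alpha$ and on the fixed graphs and integers involved.

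For sets of vertices $A,U$ of a graph, let $e(A)$ be the number of edges inside $A$, and put
$$
 \delta(A)=|A|-\alpha e(A),\qquad \delta(U/A)=\delta(A\cup U)-\delta(A).
$$
All these values are multiples of $1/b$. If $A\subseteq B$ and $U\cap B=\varnothing$, then
\begin{equation}
 \delta(U/B)\leq\delta(U/A),
\label{mono}
\end{equation}
with equality if and only if $U$ has no neighbors in $B\setminus A$. Consequently, for all $A,B$,
\begin{equation}
 \delta(A\cup B)+\delta(A\cap B)\leq\delta(A)+\delta(B).
\label{submod}
\end{equation}

Let $U\cap A=\varnothing$. The set $U$ is {\it safe over $A$} if $\delta(U'/A)>0$ for all non-empty $U'\subseteq U$. It is {\it tight over $A$} if $U\neq\varnothing$, $\delta(U/A)=0$, and $\delta(U'/A)>0$ for all non-empty proper subsets $U'$ of $U$. Let $U$ be tight over $A$ and let $B\supseteq A$. By (\ref{mono}), $\delta(U/B)\leq-\delta(U\cap B/A)$. Therefore,
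\begin{equation}
 \delta(U/B)\leq0,\quad\text{and}\quad\delta(U/B)<0\ \text{ if }\ \varnothing\neq U\cap B\neq U.
\label{tight}
\end{equation}
Additional edges can only decrease $\delta(U/B)$. So (\ref{tight}) also holds when $U$ is tight over $A$ only in a subgraph.

A {\it rooted graph} $H$ has a set of roots $R$, a set of non-root vertices $U$, and no edges inside $R$. Suppose the roots are placed at distinct vertices of a graph $G$. A {\it copy} of $H$ over this placement is an extension of it to an injection $R\cup U\to V(G)$ that preserves edges. The copy is {\it induced} if it also preserves the non-edges with an end in $U$. Put
$$
 \delta(H)=\delta(U/R),\qquad\delta^*(H)=\max_{U'\subseteq U}\delta(U/R\cup U').
$$

\begin{lemma}
Let $K$ be a constant and let $D\subset V_n$ be a fixed set of bounded size, possibly empty. Conditionally on any graph induced on $D$, the probability that $\delta(Y/D)<0$ for some $Y$ with $|Y|\leq K$ is $O(n^{-1/b})$. The expected number of sets $Y$ with $|Y|\leq K$ and $\delta(Y)=0$ is $O(1)$.
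\label{first}
\end{lemma}

{\it Proof.} The expected number of sets $Y\subseteq V_n\setminus D$ with $|Y|\leq K$ and $\delta(Y/D)=s$ is $O(n^s)$, and $s$ takes finitely many values.\hfill$\Box$\\

The counting statement in part (b) of the next lemma is due to Spencer \cite{Scount}. We include a short proof.

\begin{lemma}
Let $H$ be a rooted graph. A.a.s. the following holds for all placements of its roots.
\begin{itemize}
\item[(a)] There are at most $n^{\delta^*(H)+1/(2b)}$ copies of $H$.
\item[(b)] If $U$ is safe over $R$, then the number of copies is between $\frac12n^{\delta(H)}$ and $2n^{\delta(H)}$, and at least one copy is induced.
\end{itemize}
\label{count}
\end{lemma}

{\it Proof.} Fix a placement, and let $N$ be the number of copies. To estimate the moments of $N$, choose potential copies one after another. Suppose that $U'$ is the set of non-root vertices that the next copy sends into the earlier copies. All its edges with an end in $U\setminus U'$ are new, so it contributes the factor $O(n^{\delta(U/R\cup U')})$. Hence $\Ex N^k=O(n^{k\delta^*(H)})$ for every fixed $k$. Markov's inequality with a large $k$ and the union bound over placements give (a).

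Let $U$ be safe. Then $\Ex N=(1+o(1))n^{\delta(H)}$, and $\delta(U/R\cup U')\leq\delta(H)-1/b$ for $U'\neq\varnothing$. Expand $\Ex(N-\Ex N)^{2k}$ as a sum over $2k$-tuples of potential copies. A term vanishes unless each copy shares an edge with another one. Each term is at most $2^{2k}$ times the probability that all its copies are present. In a non-vanishing term, the copies can be reordered so that at least $k$ of them share a non-root vertex with an earlier copy. Thus $\Ex(N-\Ex N)^{2k}=O(n^{2k\delta(H)-k/b})$, and the bounds on $N$ follow as before.

A non-induced copy of $H$ is a copy of a graph $H^+$ obtained from $H$ by adding an edge. Since $\delta^*(H^+)\leq\delta(H)-1/b$, part (a) shows that there are $o(n^{\delta(H)})$ such copies.\hfill$\Box$\\

A {\it tight type over $D$} is a rooted graph with the set of roots $D$ in which the non-root vertices form a tight set. Types are considered up to isomorphisms that fix $D$ pointwise. The {\it weight} of a type is the reciprocal of the number of its automorphisms that fix $D$ pointwise. We write $w(\mathcal T)$ for the total weight of a family $\mathcal T$ of types. The next lemma is a rooted form of the Poisson approximation for strictly balanced graphs \cite{Bol}.

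\begin{lemma}
Let $K$ be a constant, $D\subset V_n$, $|D|\leq\ln n$, and let $\mathcal T$ be a family of tight types over $D$ with at most $K$ non-root vertices each. The probability that no type from $\mathcal T$ has a copy equals
$$
 \exp\bigl(-(1+o(1))w(\mathcal T)+o(1)\bigr),
$$
uniformly in $D$ and $\mathcal T$. This event is independent of the graph induced on $D$.
\label{pois}
\end{lemma}

{\it Proof.} Consider the distinct edge sets $F$ of all potential copies. None of them contains a pair inside $D$. The Harris and Janson inequalities \cite[Section 2.2]{JLR} say that the probability in question lies between $\prod_F(1-p^{|F|})$ and $e^{-\mu+\Delta}$. Here $\mu=\sum_Fp^{|F|}=(1+o(1))w(\mathcal T)$, and $\Delta$ is the sum of $p^{|F\cup F'|}$ over the pairs of distinct intersecting sets $F,F'$.

Let two such copies have $s$ common edges, and let $Q\neq\varnothing$ be the set of their common non-root vertices. If one of the copies has a non-root vertex outside $Q$, then $|Q|-\alpha s>0$ by tightness. Otherwise $F$ and $F'$ are different sets of $|Q|/\alpha$ edges, and again $|Q|-\alpha s>0$. So each pair of types contributes $O(n^{-1/b})$ to $\Delta$. There are $(\ln n)^{O(1)}$ types, whence $\Delta=o(1)$.\hfill$\Box$\\

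We also need safe extensions to which no tight set is attached. Extensions of this kind were studied in \cite{Zmax}.

\begin{lemma}
Let $t$ be a constant. Let $B$ be an induced subgraph of a graph $H$ such that $\delta(V(B))=0$ and $X=V(H)\setminus V(B)$ is safe over $V(B)$. A.a.s. every induced embedding of $B$ into $G(n,p)$, with image $A$, extends to an induced embedding of $H$, which maps $X$ onto a set $X'$ such that
\begin{itemize}
\item[{\rm(G1)}] $\delta(Y/A\cup X')\geq0$ whenever $|Y|\leq t$;
\item[{\rm(G2)}] no set of at most $t$ vertices that is tight over $A\cup X'$ has a neighbor in $X'$.
\end{itemize}
\label{generic}
\end{lemma}

{\it Proof.} The expected number of induced embeddings of $B$ is $O(1)$. So it is enough to condition on one embedding and to find its extension with probability $1-o(1)$. For $X=\varnothing$ this is Lemma~\ref{first}. Let $X\neq\varnothing$, and put $e=e(V(H))-e(V(B))$ and $\mu=n^{\delta(X/V(B))}$.

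For an injection $f:X\to V_n\setminus A$, let $E_f$ be the event that $f$ gives a required extension. Let $N$ be the number of events $E_f$ that occur. Let $\mathcal T_f$ be the family of tight types over $A\cup f(X)$ that have at most $t$ non-root vertices and an edge to $f(X)$. Its weight $\Lambda$ does not depend on $f$. Under (G1), every copy of such a type is induced, so (G2) means that no type from $\mathcal T_f$ has a copy. By Lemmas~\ref{first} and~\ref{pois},
$$
 \Pb(E_f)=(e^{-\Lambda}+o(1))p^e,\qquad\Ex N=(e^{-\Lambda}+o(1))\mu.
$$

If $f(X)\cap g(X)=\varnothing$, regard $\mathcal T_f$ and $\mathcal T_g$ as disjoint families of types over $A\cup f(X)\cup g(X)$. Lemma~\ref{pois} gives $\Pb(E_f\cap E_g)\leq(e^{-2\Lambda}+o(1))p^{2e}$. Since $X$ is safe, the pairs with intersecting images contribute $O(\mu^2n^{-1/b})$ to $\Ex N^2$, as in the proof of Lemma~\ref{count}. Hence $\Ex N^2\leq(1+o(1))(\Ex N)^2$, and $N>0$ with probability $1-o(1)$.\hfill$\Box$

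\begin{lemma}
A.a.s. for every set $W$ of at most $n^{\alpha}\sqrt{\ln n}$ vertices, some vertex has no neighbors in $W$.
\label{domin}
\end{lemma}

{\it Proof.} It suffices to consider sets of size $s=\lfloor n^{\alpha}\sqrt{\ln n}\rfloor$. As $\alpha<1$, the probability of failure is at most
$$
 n^s\bigl(1-(1-p)^s\bigr)^{n-s}\leq\exp\Bigl(s\ln n-\frac n2e^{-2\sqrt{\ln n}}\Bigr)=o(1).\eqno\Box
$$

\section{Proofs}
\label{proofs}

\subsection{Proof of Theorem~\ref{conv}}

After adding dummy variables, we may assume that $\varphi$ is a Boolean combination of sentences
\begin{equation}
 \exists x_1\ldots\exists x_t\,\forall y_1\ldots\forall y_t\ \xi(\bar x,\bar y),
\label{EA}
\end{equation}
where $\xi$ is quantifier-free and $t\geq1$ is the same in all of them. In Section~\ref{cores} we define the core of a graph and find its limit distribution. In Section~\ref{transfer} we show that the core a.a.s. determines the truth of (\ref{EA}).

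\subsubsection{Cores}
\label{cores}

For a graph $G$, put $C_0(G)=\varnothing$. Let $C_{i+1}(G)$ be the union of $C_i(G)$ and all sets of at most $t$ vertices that are tight over $C_i(G)$. By (\ref{tight}), $\delta(C_i(G))\leq0$ for all $i$. Put
$$
 J=t(tb+t+1).
$$
The {\it core} of $G$ is the subgraph induced on $C_J(G)$. For $i\leq J$, the set $C_i$ computed in the core coincides with $C_i(G)$. In particular, an isomorphism between the cores of two graphs preserves $C_0,\ldots,C_J$.

A finite graph $B$, possibly without vertices, is {\it admissible} if $C_J(B)=V(B)$ and $\delta(A)\geq0$ for all $A\subseteq V(B)$. In this case $\delta(C_i(B))=0$ for all $i\leq J$. Let $\mathcal T_B$ be the family of tight types over $V(B)$ that have at most $t$ non-root vertices and no edges to $V(B)\setminus C_{J-1}(B)$. Put
$$
 \pi(B)=\frac{e^{-w(\mathcal T_B)}}{\aut(B)},
$$
where $\aut(B)$ is the number of automorphisms of $B$.

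\begin{lemma}
For every admissible $B$, the probability that the core of $G(n,n^{-\alpha})$ is isomorphic to $B$ tends to $\pi(B)$. The sum of $\pi(B)$ over the isomorphism classes of admissible graphs equals $1$.
\label{core}
\end{lemma}

{\it Proof.} There are $(1+o(1))n^{|V(B)|}/\aut(B)$ graphs isomorphic to $B$ whose vertices lie in $V_n$. Each of them is an induced subgraph of $G=G(n,n^{-\alpha})$ with probability $(1+o(1))n^{-|V(B)|}$. Condition on one of them being induced. Identify it with $B$, and put $D=V(B)$, $D_i=C_i(B)$. By Lemma~\ref{first}, we may assume that
\begin{equation}
 \delta(Y/D)\geq0\quad\text{whenever }|Y|\leq t.
\label{noneg}
\end{equation}

We claim that, under (\ref{noneg}), $C_J(G)=D$ if and only if no type from $\mathcal T_B$ has a copy. Suppose that $C_J(G)=D$. A copy of such a type is induced, by (\ref{noneg}). So its non-root vertices form a tight set over $D_{J-1}=C_{J-1}(G)$ that lies outside $D$, which is impossible.

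Conversely, suppose that there are no copies. Let $i<J$, and let $U\not\subseteq D$ be tight over $D_i$, with $|U|\leq t$. By (\ref{tight}) and (\ref{noneg}), $U\cap D=\varnothing$ and $\delta(U/D)=0$. Then $U$ has no neighbors in $D\setminus D_i$ and gives a copy of a type from $\mathcal T_B$. Hence no such $U$ exists, and induction on $i$ gives $C_i(G)=D_i$ for $i\leq J$. The claim and Lemma~\ref{pois} prove the first statement.

For the second statement, put $T_0=0$ and $T_{i+1}=t+tbT_i$. A.a.s. no set of at most $T_J$ vertices has negative $\delta$. On this event, for $i\leq J$, every vertex of $C_i(G)$ lies in a subset of $C_i(G)$ with at most $T_i$ vertices and $\delta=0$. Indeed, a set $U$ with $|U|\leq t$ that is tight over $C_i(G)$ has at most $t/\alpha\leq tb$ neighbors in $C_i(G)$. By induction and (\ref{submod}), they lie in a set $A\subseteq C_i(G)$ with $|A|\leq tbT_i$ and $\delta(A)=0$. Then $\delta(A\cup U)=0$.

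By Lemma~\ref{first}, it follows that $|C_J(G)|$ is bounded in probability. For each fixed $M$, the probability that the core has at most $M$ vertices and is not admissible tends to $0$, by the same lemma. So the limits $\pi(B)$ sum to $1$.\hfill$\Box$

\subsubsection{The core determines the truth value}
\label{transfer}

Let $B$ be admissible and $M=|V(B)|$. Call a graph {\it $B$-typical} if its core is isomorphic to $B$ and it has the following properties.
\begin{itemize}
\item[(P1)] Every set $A$ of at most $M+t$ vertices has $\delta(A)\geq0$.
\item[(P2)] Every rooted graph with at most $2t$ vertices whose non-root vertices form a safe set has an induced copy over every placement of its roots.
\item[(P3)] The conclusion of Lemma~\ref{generic} holds for all pairs of graphs with at most $M+t$ vertices that satisfy its assumptions.
\end{itemize}
By Lemmas~\ref{first},~\ref{count} and~\ref{generic}, the random graph a.a.s. has properties (P1)--(P3).

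\begin{lemma}
Any two $B$-typical graphs agree on all sentences of the form (\ref{EA}).
\label{same}
\end{lemma}

{\it Proof.} Let $G,G'$ be $B$-typical, and write $C_i=C_i(G)$, $C_i'=C_i(G')$. Suppose that (\ref{EA}) holds in $G$, with a witness $\bar x$. Let $X$ be the set of entries of $\bar x$.

We first find $t$ consecutive layers of the core that do not interact with $X$. For $0\leq i\leq J$, consider the numbers $|X\setminus C_i|$ and $\delta(X/C_i)=\delta(X\cup C_i)$. Both lie in $[0,t]$. Both are non-increasing in $i$; for the second one, this follows from (P1) and (\ref{submod}) applied to $X\cup C_i$ and $C_{i+1}$. So together they change at most $t+tb$ times. By the choice of $J$, there is an $i\leq J-t$ such that both numbers take the same values at $i$ and at $i+t$. Put
$$
 A=C_{i+t},\qquad A'=C'_{i+t},\qquad X_1=X\setminus C_i.
$$
Then $X_1\cap A=\varnothing$, and by (\ref{mono}),
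\begin{equation}
 \text{there are no edges between $X_1$ and $A\setminus C_i$.}
\label{gap}
\end{equation}
The set $X_1$ is safe over $C_i$. Otherwise, by (P1), a minimal non-empty subset $U\subseteq X_1$ with $\delta(U/C_i)\leq0$ would be tight and would lie in $C_{i+1}$. By (\ref{gap}), $X_1$ is safe over $A$ too.

An isomorphism of the cores maps $A$ onto $A'$. By (P3), its restriction to $A$ extends to an isomorphism of induced subgraphs
$$
 \kappa:A\cup X_1\to A'\cup X_1'
$$
such that (G1) and (G2) hold for $A'\cup X_1'$ in $G'$. Put $\bar x'=\kappa(\bar x)$ and $X'=\kappa(X)$. We show that $\bar x'$ is a witness for (\ref{EA}) in $G'$.

Let $\bar y'$ be any $t$-tuple of vertices of $G'$, and let $Y$ be the set of its entries outside $X'$. Among the subsets of $Y$ that minimize $\delta(\,\cdot\,/X')$, choose a largest one, $Y_0$. Then $Y\setminus Y_0$ is safe over $X'\cup Y_0$, and
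\begin{equation}
 \delta(Y_0/X'\cup Y_1)\leq0\quad\text{for all }Y_1\subseteq Y_0.
\label{rigid}
\end{equation}

We claim that $Y_0\subseteq A'$. Let $0\leq h<t$ and $E=C'_{i+h}$, and suppose that $Y_0\not\subseteq E$. Since $|Y_0|\leq t$, it suffices to show that $Y_0$ meets $C'_{i+h+1}\setminus E$. We have $X'\subseteq E\cup X_1'$, so (\ref{mono}) and (\ref{rigid}) give $\delta(Y_0\setminus E\,/\,E\cup X_1')\leq0$. Choose a minimal non-empty set $U\subseteq Y_0\setminus E$ with $\delta(U/E\cup X_1')\leq0$.

Let us check that $U$ has no neighbors in $X_1'$. If $U\subseteq A'$, this follows from (\ref{gap}), since $\kappa$ is an isomorphism. If $U\not\subseteq A'$, then (G1) and (\ref{mono}) give
$$
 0\leq\delta(U\setminus A'\,/\,A'\cup X_1')\leq\delta(U/E\cup X_1')-\delta(U\cap A'\,/\,E\cup X_1').
$$
By the minimality of $U$, this is possible only if $U\cap A'=\varnothing$ and both inequalities are equalities. Then $U$ has no neighbors in $A'\setminus E$, so it is tight over $A'\cup X_1'$. By (G2), it has no neighbors in $X_1'$.

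Thus $\delta(U'/E)=\delta(U'/E\cup X_1')$ for all $U'\subseteq U$. By (P1), $\delta(U/E)\geq0$. Hence $U$ is tight over $E$, and $U\subseteq C'_{i+h+1}$. The claim is proved.

Now $\kappa^{-1}$ embeds the graph induced on $X'\cup Y_0$ into $G$ as an induced subgraph and sends $\bar x'$ to $\bar x$. By (P2) for $G$, it extends to an induced embedding of $X'\cup Y$. Let $\bar y$ be the image of $\bar y'$. As $\xi(\bar x,\bar y)$ holds in $G$ and $\xi$ is quantifier-free, $\xi(\bar x',\bar y')$ holds in $G'$. The lemma follows by symmetry.\hfill$\Box$\\

Since $\pi(B)>0$, $B$-typical graphs exist for every admissible $B$. By Lemma~\ref{same}, $\varphi$ has the same truth value $\varphi(B)\in\{0,1\}$ on all of them. Lemma~\ref{core} now gives
$$
 \lim_{n\to\infty}\Pb_n(\varphi)=\sum_B\pi(B)\varphi(B).
$$
Admissibility and $B$-typicality are decidable properties of finite graphs. So $\varphi(B)$ can be found by searching for a $B$-typical graph. The numbers $\pi(B)$ are computable and sum to $1$, so we can list admissible graphs until the remaining mass is less than $\varepsilon/2$. This computes the limit and proves Theorem~\ref{conv}.

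\subsection{Proofs of Theorems~\ref{nonconv} and~\ref{undec}}

In Section~\ref{constr} we construct rooted graphs that define sets of order $n^\alpha$. In Section~\ref{sent} we use them to associate a finite structure with each vertex. In Section~\ref{real} we show that all small structures arise in this way. The proofs are completed in Section~\ref{end}.

\subsubsection{Constructions}
\label{constr}

We distribute edges evenly along a cycle, as in the construction of strongly balanced graphs in \cite{RV}.

\begin{lemma}
For every $d\geq0$ and every sufficiently large multiple $v$ of $a$, there is a rooted graph $\Gamma$ with roots $x_0,\ldots,x_d$ and a set $U$ of $v$ non-root vertices such that
\begin{itemize}
\item[(i)] $U$ is tight over the set of roots;
\item[(ii)] each root $x_h$ has exactly one neighbor $c_h$;
\item[(iii)] the graph induced on $U$ is connected, and the distances in it from $c_0$ to $c_0,c_1,\ldots,c_d$ are pairwise different.
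\end{itemize}
\label{gadget}
\end{lemma}

{\it Proof.} Put $\gamma=1/\alpha-1$, $K=\lceil\gamma\rceil+2$, and $r_i=\lceil(i+1)\gamma\rceil-\lceil i\gamma\rceil$. The sequence $r_i$ has period $a$, and $0\leq r_i\leq r_0=\lceil\gamma\rceil$. Any $u$ consecutive terms have a sum less than $u\gamma+1$.

Let $v>2aK^d+2K$ and $U=\mathbb Z/v\mathbb Z$. Let the vertex $i$ {\it own} the edges from $i$ to $i+1,\ldots,i+r_i+1$. Put $c_0=0$ and $c_h=aK^h$ for $1\leq h\leq d$. Each $c_h$ owns the edge $\{c_h,c_h+2\}$. Replace it with the edge $\{c_h,x_h\}$, still owned by $c_h$. Then (ii) holds.

There are $v+v\gamma=v/\alpha$ edges, so $\delta(\Gamma)=0$. Let $U'$ be a non-empty proper subset of $U$. Every edge inside $U'$ or from $U'$ to a root is owned by a vertex of $U'$. Split $U'$ into maximal arcs of the cycle. An arc with $u$ vertices owns fewer than $u/\alpha+1$ edges, and one of them is the cycle edge that leaves $U'$. This proves (i).

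An edge inside $U$ spans at most $K-1$ steps of the cycle. So, for $h\geq1$, the distance from $c_0$ to $c_h$ is greater than $aK^{h-1}$ and at most $aK^h$. This proves (iii).\hfill$\Box$\\

Call such a graph a {\it gadget}. We allow several roots of a gadget to be placed at the same vertex. The non-root vertices must still be sent to distinct vertices different from the roots. Since $c_0,\ldots,c_d$ are distinct, identifying roots creates no multiple edges and changes none of the values $\delta(U'/R)$. So the lemmas of Section~\ref{ext} apply to each of the finitely many patterns of identification. We write $\Gamma(z,\bar u)$ for the existential formula saying that $\Gamma$ has a copy over $(z,u_1,\ldots,u_d)$.

Let $\Gamma^-$ be obtained from $\Gamma$ by deleting the root $x_0$, and let $R$ be the set of its remaining roots. In $\Gamma^-$ the set $U$ is safe, and $\delta(\Gamma^-)=\alpha$. By (i), for $U'\subseteq U$ we have, in $\Gamma^-$,
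\begin{equation}
 \delta(U/R\cup U')\leq
 \begin{cases}
 \alpha&\text{always},\\
 \alpha-1/b&\text{if }U'\neq\varnothing,\\
 0&\text{if }c_0\in U',\\
 -1/b&\text{if }c_0\in U'\neq U.
 \end{cases}
\label{cases}
\end{equation}
Let $W_\Gamma(\bar u)$ be the set of images of $c_0$ under the copies of $\Gamma^-$ over $\bar u$. If $\Gamma(z,\bar u)$ holds, then $z$ has a neighbor in $W_\Gamma(\bar u)$.

\begin{lemma}
Let $\Gamma,\Gamma'$ be gadgets that either coincide or have different numbers of non-root vertices. Let $p=(1+o(1))n^{-\alpha}$. A.a.s., uniformly over all tuples $\bar u,\bar u'$,
\begin{itemize}
\item[(a)] $|W_\Gamma(\bar u)|=\Theta(n^\alpha)$;
\item[(b)] $|W_\Gamma(\bar u)\cap W_{\Gamma'}(\bar u')|=O(n^{\alpha-1/(2b)})$, unless $\Gamma=\Gamma'$ and $\bar u=\bar u'$.
\end{itemize}
\label{sets}
\end{lemma}

{\it Proof.} Consider a copy of $\Gamma^-$ over $\bar u$ and a copy of $(\Gamma')^-$ over $\bar u'$ with the same image of $c_0$. Let $U_1,U_2$ be their sets of non-root vertices, and let $F_1,F_2$ be their edge sets. Say that the copies {\it collide} if $(U_1,F_1)\neq(U_2,F_2)$.

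Let $H$ be the union of two colliding copies, rooted at the entries of $\bar u$ and $\bar u'$, with the edges between roots discarded. We show that $\delta^*(H)\leq\alpha-1/b$. Let $Q\subseteq V(H)$ contain all roots. We have
$$
 \delta(V(H)/Q)=\delta(U_1/Q)+\delta(U_2/Q\cup U_1).
$$
Apply (\ref{cases}) to both terms, noting that $U_1$ contains the image of $c_0$ under the second copy. The sum is at most $\alpha-1/b$, unless $U_1\cap Q=\varnothing$ and $U_2\subseteq Q\cup U_1$. The same holds with the copies interchanged. So the only remaining case is $U_1=U_2$, $U_1\cap Q=\varnothing$. Then $F_1$ and $F_2$ are different sets of the same size, and $\delta(V(H)/Q)\leq\alpha-\alpha=0\leq\alpha-1/b$.

There are finitely many possibilities for $H$. By Lemma~\ref{count}(a), a.a.s. there are $O(n^{\alpha-1/(2b)})$ colliding pairs for all $\bar u,\bar u'$.

Suppose now that $(U_1,F_1)=(U_2,F_2)$. Then $\Gamma=\Gamma'$, and the two copies differ by an automorphism of the graph induced by $\Gamma$ on $U$. This automorphism fixes $c_0$ and permutes $c_1,\ldots,c_d$. By (iii), it fixes each of them, so $\bar u=\bar u'$. This proves (b).

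By Lemma~\ref{count}(b), there are $\Theta(n^\alpha)$ copies of $\Gamma^-$ over $\bar u$. All but $o(n^\alpha)$ of them collide with no other copy over $\bar u$. Among these, at most $v!$ have a given image of $c_0$. This proves (a).\hfill$\Box$

\subsubsection{The sentences}
\label{sent}

Let $\chi$ be a first order sentence in a finite relational signature. We bring it to a convenient form without changing the cardinalities of its models. First, introduce a new relation symbol for each subformula, adding a dummy argument to avoid nullary symbols. This gives the Skolem normal form, with the prefix $\forall^*\exists^*$. Next, move the negations to the atoms. For each symbol $R$, add a symbol $\tilde R$, replace $\neg R$ with $\tilde R$, and add the axioms
$$
 \forall\bar u\,(R(\bar u)\vee\tilde R(\bar u)),\qquad\forall\bar u\,\neg(R(\bar u)\wedge\tilde R(\bar u)).
$$
So we may assume that $\chi=\chi_1\wedge\chi_2$, where $\chi_1$ has the prefix $\forall^*\exists^*$ and contains relation symbols only positively, while $\chi_2$ is universal and contains them only negatively. Equality may occur in any way.

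Let the symbols be $R_1,\ldots,R_q$, of arities $d_1,\ldots,d_q\geq1$. Fix $d\geq2$ such that $d_i\leq d$ for all $i$, and put $j=d+4$. Choose a gadget $\Gamma_0$ with one root, gadgets $\Gamma_i$ with $d_i+1$ roots for $1\leq i\leq q$, and a gadget $\Gamma_*$ with $j+1$ roots. Let $v_i$ be the number of non-root vertices of $\Gamma_i$. We require that $v_1,\ldots,v_q$ be distinct and greater than $(d+1)v_0$.

Let $s(z,u)$ be the existential formula saying that some copy of $\Gamma_0$ over $z$ sends $c_0$ to $u$. For a vertex $z$ of a graph, let $\mathcal M(z)$ be the structure on the set
$$
 S(z)=\{u:\ s(z,u)\}
$$
in which $R_i(\bar u)$ holds if and only if $\Gamma_i(z,\bar u)$ holds.

Let $\psi(z)$ say that $S(z)\neq\varnothing$ and $\mathcal M(z)\models\chi$. To write it, relativize the quantifiers of $\chi$ to $s(z,\cdot)$ and replace each $R_i(\bar u)$ with $\Gamma_i(z,\bar u)$. All substituted formulas are existential. In $\chi_1$, they occur negatively only as the guards of the outer universal quantifiers. In $\chi_2$, they occur only negatively. Therefore, $\psi(z)$ can be written with the prefix $\forall^*\exists^*$. The same is true of
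$$
 \lambda(z)=\forall y\,\exists u_1\ldots\exists u_j\,\bigl(s(z,u_1)\wedge\ldots\wedge s(z,u_j)\wedge\Gamma_*(y,u_1,\ldots,u_j)\bigr).
$$
So the sentences
$$
 \varphi_\chi^0=\exists z\,\psi(z),\qquad\varphi_\chi=\exists z\,(\psi(z)\wedge\lambda(z))
$$
can be written with the prefix $\exists\forall^*\exists^*$. They are computable from $\chi$.

\subsubsection{Properties of the structures $\mathcal M(z)$}
\label{real}

\begin{lemma}
Let $1\leq m=m(n)\leq(\ln n)^{1/(d+1)}$, and let $\mathcal M=\mathcal M_n$ be a structure on $\{1,\ldots,m\}$ with relations $R_1,\ldots,R_q$. A.a.s. $G(n,n^{-\alpha})$ has a vertex $z$ with $\mathcal M(z)\cong\mathcal M$.
\label{realize}
\end{lemma}

{\it Proof.} Let $Z$ consist of the first $\lfloor n^{1/(4b)}\rfloor$ vertices, and let $G_0$ be the graph induced on $V_n\setminus Z$. Write $W_0$ and $W_i(\bar u)$ for the sets $W_{\Gamma_0}$ and $W_{\Gamma_i}(\bar u)$ computed in $G_0$. A.a.s. $G_0$ satisfies the conclusions of Lemma~\ref{sets} for all pairs of these gadgets. Condition on such a $G_0$.

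For $z\in Z$, let $S_z$ be the set of neighbors of $z$ in $W_0$. If $|S_z|=m$, transfer the relations of $\mathcal M$ to $S_z$ by the increasing bijection. Call $z$ {\it successful} if $|S_z|=m$ and, for all $1\leq i\leq q$ and $\bar u\in S_z^{d_i}$,
$$
 z\text{ has a neighbor in }W_i(\bar u)\setminus W_0\quad\Longleftrightarrow\quad R_i(\bar u).
$$

Since $p|W_0|=\Theta(1)$, the probability that $|S_z|=m$ is at least $e^{-O(m^2)}$. Condition on such a set $S_z$. It gives $O(m^d)$ sets $W_i(\bar u)$. By Lemma~\ref{sets}, each of them has a {\it private part} of size $\Theta(n^\alpha)$, consisting of the vertices that lie neither in $W_0$ nor in any other of these sets. For success, it suffices that $z$ have a neighbor in the private part of each $W_i(\bar u)$ for which $R_i(\bar u)$ is true, and no neighbors outside $W_0$ in the remaining sets $W_i(\bar u)$. These requirements concern disjoint sets of pairs. Each requirement of the first kind holds with probability $\Theta(1)$, and the last one holds with probability at least $e^{-O(m^d)}$.

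So $z$ is successful with probability at least $e^{-O(m^d)}=n^{-o(1)}$. Given $G_0$, these events are independent for different $z\in Z$. Hence a.a.s. some $z\in Z$ is successful.

It remains to pass from $G_0$ to the whole graph. Let $K=(d+1)v_0+\max_iv_i$. A.a.s., for every $z\in Z$ and every set $Y\not\ni z$ of at most $K$ vertices,
\begin{equation}
 \delta(Y/\{z\})\geq0,\quad\text{and}\quad\delta(Y/\{z\})>0\ \text{ if }\ Y\cap Z\neq\varnothing.
\label{clean}
\end{equation}
Indeed, the first condition fails with probability $O(|Z|n^{-1/b})$, by Lemma~\ref{first}. The second one fails with probability $O(|Z|^2/n)$, by the same count with one vertex of $Y$ chosen in $Z$.

Assume (\ref{clean}), and let $z$ be successful. The non-root vertices of every copy of $\Gamma_0$ over $z$ avoid $Z$, so $S(z)=S_z$. Let $\bar u\in S_z^{d_i}$. If $R_i(\bar u)$ is true, then $z$ has a neighbor in $W_i(\bar u)$, and $\Gamma_i(z,\bar u)$ holds.

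Conversely, consider a copy of $\Gamma_i$ over $(z,\bar u)$. Let $U$ be the set of its non-root vertices, and let $w$ be the image of $c_0$. For each $h$, take a copy of $\Gamma_0$ witnessing $s(z,u_h)$, and let $Y$ be the union of their sets of non-root vertices. Repeated use of (\ref{tight}) gives $\delta(Y\cup U/\{z\})\leq0$. By (\ref{clean}), $U$ avoids $Z$, so $w\in W_i(\bar u)$.

Suppose that $w\in W_0$. Then $w\in S_z$, and we add to $Y$ the non-root vertices of a copy of $\Gamma_0$ witnessing $s(z,w)$. Now $U$ meets $Y$, and $U\not\subseteq Y$ because $|Y|\leq(d+1)v_0<v_i$. By (\ref{tight}), $\delta(Y\cup U/\{z\})<0$, contrary to (\ref{clean}). So $w$ is a neighbor of $z$ in $W_i(\bar u)\setminus W_0$, and $R_i(\bar u)$ is true. Thus $\mathcal M(z)\cong\mathcal M$.\hfill$\Box$

\begin{lemma}
A.a.s. every vertex $z$ of $G(n,n^{-\alpha})$ has the following properties.
\begin{itemize}
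\item[(a)] If $(\ln n)^{1/(d+2)}\leq|S(z)|\leq(\ln n)^{1/(d+1)}$, then $\lambda(z)$ is true.
\item[(b)] If $|S(z)|<\ln\ln n$, then $\lambda(z)$ is false.
\end{itemize}
\label{size}
\end{lemma}

{\it Proof.} Fix a vertex $y$ and a set $S\subset V_n$ whose size $m$ is in the range from (a). For each $j$-element subset of $S\setminus\{y\}$, place the root $x_0$ of $\Gamma_*$ at $y$ and the other roots at the elements of this subset, in increasing order. This gives ${m-1\choose j}$ or more distinct tight types over $S\cup\{y\}$, each of weight $\Theta(1)$. By Lemma~\ref{pois}, the probability that none of them has a copy is at most $e^{-cm^j}$, where $c>0$ is a constant.

There are at most $n^{m+1}$ choices of $y$ and $S$, and $m^{j-1}\geq(\ln n)^{(d+3)/(d+2)}$. So, by the union bound, a.a.s. for all such $y$ and $S$ there is a tuple $\bar u\in S^j$ for which $\Gamma_*(y,\bar u)$ holds. This proves (a).

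If $\lambda(z)$ is true, then every vertex has a neighbor in the union of the sets $W_{\Gamma_*}(\bar u)$ over $\bar u\in S(z)^j$. If $|S(z)|<\ln\ln n$, then by Lemma~\ref{sets}(a) this union has $O(n^\alpha(\ln\ln n)^j)$ vertices. For large $n$, this contradicts Lemma~\ref{domin}.\hfill$\Box$

\subsubsection{Completion of the proofs}
\label{end}

If $\chi$ has no finite model, then $\varphi_\chi^0$ is false in every finite graph. If $\chi$ has a finite model, then $\varphi_\chi^0$ holds a.a.s., by Lemma~\ref{realize} with a constant $m$. By Trakhtenbrot's theorem \cite{Trakh}, it is undecidable whether a sentence in a finite relational signature has a finite model. This proves Theorem~\ref{undec}.

For Theorem~\ref{nonconv}, put $\tau_0=1$ and $\tau_{i+1}=2^{\tau_i}$. By the theorem of Jones and Selman \cite{JS}, if membership of a positive integer $m$ in a set can be tested in time polynomial in $m$, then this set consists exactly of the sizes of the finite models of some relational first order sentence. Choose $\chi$ whose finite models have exactly the sizes $\tau_0,\tau_4,\tau_8,\ldots$, and let $\varphi=\varphi_\chi$.

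Let $m=\tau_{4i}$ and $n=\lceil\exp(m^{d+1})\rceil$, where $i\geq1$. Then
$$
 (\ln n)^{1/(d+2)}\leq m\leq(\ln n)^{1/(d+1)}.
$$
Apply Lemma~\ref{realize} to a model of $\chi$ of size $m$, and then apply Lemma~\ref{size}(a). We get $\Pb_n(\varphi)\to1$ along this sequence of $n$.

Now let $n=\tau_{4i+3}$. For large $i$,
$$
 \tau_{4i}<\ln\ln n<n<\tau_{4i+4}.
$$
So every vertex $z$ satisfying $\psi(z)$ has $|S(z)|<\ln\ln n$. By Lemma~\ref{size}(b), $\Pb_n(\varphi)\to0$ along this sequence. Theorem~\ref{nonconv} is proved.

\section{Shorter prefixes}

The first block of the prefix in Theorem~\ref{nonconv} cannot be shortened, by Theorem~\ref{conv}. Our construction needs several quantifiers in each of the other two blocks. We do not know whether the convergence law holds for the prefixes $\exists^*\forall\exists^*$ and $\exists^*\forall^*\exists$.

\end{document}
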